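# Outer multipliers, continuous balayage, and critical points of uniformly convergent power series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellavita, Nicolau and Stylogiannis proved that for every finite measure $\mu$ on the unit disc there is an outer function $E\in QA$, with $\log|E|\in BMO$, such that $|E|\mu$ is a vanishing Carleson measure. If $\mu$ is Carleson, they obtain $\log|E|\in VMO$. We replace both hypotheses by necessary and sufficient conditions, strengthen the conclusion to continuity of the balayage of $|E|\mu$, and determine the infimum of $\|\arg E\|_\infty$. We then show that each derivative $F^{(n)}$ of a Hardy space function, multiplied by a suitable outer function in $QA$, is the $n$th derivative of a uniformly convergent power series. In particular, the critical set of any Nevanlinna function is the critical set of a function in the disc algebra.

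## 1. Introduction

Let $m$ and $dA$ be the normalized Lebesgue measures on the circle $\mathbb T$ and the disc $\mathbb D$, and write $|I|=m(I)$. A *measure* is a positive Borel measure on $\mathbb D$ that is finite on compact sets.

For an arc $I$, let $Q(I)=\{z\in\mathbb D: z/|z|\in I,\ 1-|z|\le |I|\}$, with $Q(\mathbb T)=\mathbb D$. A measure $\mu$ is *Carleson* if $\|\mu\|_C=\sup_I\mu(Q(I))/|I|<\infty$. It is *vanishing Carleson* if also $\mu(Q(I))=o(|I|)$ as $|I|\to0$, or equivalently $\|\mathbf 1_{\{|z|\ge r\}}\mu\|_C\to0$ as $r\to1$.

Let $QA=H^\infty\cap VMOA$; this is an algebra. Outer functions are normalized by $E(0)>0$. The branch of $\log E$ is real at $0$, and $\arg E=\operatorname{Im}\log E$. Throughout, $0<\varepsilon<1$.

### Known results

Motivated by a theorem of Wolff [W], Bellavita, Nicolau and Stylogiannis proved the following.

**Theorem** ([BNS, Theorem 1]). *(a) If $\mu$ is Carleson, there is an outer $E\in QA$ with $\log|E|\in VMO$ such that $|E|\mu$ is vanishing Carleson. (b) If $\mu$ is finite, the same holds with $\log|E|\in BMO$.*

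They also showed that no rate of vanishing can be prescribed, and that $E$ cannot in general belong to the disc algebra. Outer functions that make $|E|\mu$ merely Carleson were available earlier from the tent space factorization of Cohn and Verbitsky [CV].

The main application concerns zeros of derivatives. For $F\in H^p$ and $n\ge1$, there is $G\in BMOA$ such that $G^{(n)}$ and $F^{(n)}$ have the same zeros. This is due to Cohn [C] for $n=1$ and to Cohn and Verbitsky [CV] in general. Dyakonov [D] extended it to the Nevanlinna class. For $n=1$, one can take $G$ to be a Blaschke product (Kraus [Kr]; see also Ivrii [I]), or take $G\in QA$ [BNS, Theorem 2]. These bounded solutions come from Liouville's equation. That method is specific to $n=1$, and those results do not give continuity of $G$ on $\overline{\mathbb D}$.

### New results

Let $I_z$ be the open arc centred at $z/|z|$ with $|I_z|=1-|z|$, and let $I_0=\mathbb T$. Put $\Gamma(\xi)=\{z:\xi\in I_z\}$ and $P_z(\xi)=(1-|z|^2)/|\xi-z|^2$. The *area function* and the *balayage* of $\mu$ are
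$$
\mathcal A\mu(\xi)=\int_{\Gamma(\xi)}\frac{d\mu(z)}{1-|z|},\qquad 
\mathcal B\mu(\xi)=\int_{\mathbb D}P_z(\xi)\,d\mu(z),\qquad \xi\in\mathbb T.
$$
Define
$$
p(\mu)=\sup\{p>0:\mathcal A\mu\in L^p(\mathbb T)\},\qquad \sup\emptyset=0 .
$$
Since $\int\mathcal A\mu\,dm=\mu(\mathbb D)$, finite measures have $p(\mu)\ge1$. By Lemma 1 below, Carleson measures have $p(\mu)=\infty$, and measures with continuous balayage are vanishing Carleson. So the next theorem contains [BNS, Theorem 1].

**Theorem A.** *Let $\mu$ be a measure, finite or not.*

*(a) If $p(\mu)=\infty$, there is an outer $E\in QA$ with $|E|\le1$ and $E(0)\ge e^{-\varepsilon}$ such that*
$$
\mathcal B(|E|\mu)\in C(\mathbb T),\qquad \arg E\in C(\overline{\mathbb D}),\qquad \|\arg E\|_\infty\le\varepsilon .
$$
*In particular, $\log|E|\in VMO$.*

*(b) If $p(\mu)>0$, there is an outer $E\in QA$ with $|E|\le1$ and $E(0)\ge e^{-\varepsilon}$ such that*
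$$
\mathcal B(|E|\mu)\in C(\mathbb T),\qquad \|\arg E\|_\infty\le\frac{\pi}{2p(\mu)}+\varepsilon .
$$
*In particular, $\log|E|\in BMO$.*

*(c) Conversely, let $E$ be any outer function such that $|E|\mu$ is Carleson. If $\log|E|\in VMO$, then $p(\mu)=\infty$. If $\log|E|\in BMO$, then $p(\mu)>0$. In all cases $\|\arg E\|_\infty\ge\pi/(2p(\mu))$.*

The measures $\mu=\sum_{k\ge1}a_k2^{-k}\delta_{1-2^{-k}}$ show that each improvement is strict.

- For $a_k=k$, we have $p(\mu)=\infty$, but $\mu$ is not Carleson.
- For $a_k=2^{k/p}$, we have $p(\mu)=p$, and $\mu$ is infinite if $p\le1$.
- For $a_k=1/k$, the measure is vanishing Carleson, but its balayage is not even bounded.

Bounded balayage of $\nu$ means that the Poisson integral maps $L^1(\mathbb T)$ into $L^1(\nu)$. Thus $|E|\mu$ satisfies the $L^1$ endpoint of the Carleson embedding for harmonic functions, which fails for general vanishing Carleson measures.

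Let $U$ be the Banach space of power series that converge uniformly on $\overline{\mathbb D}$. Its norm is $\|G\|_U=\sup_N\|S_NG\|_\infty$, where $S_N$ is the $N$th partial sum. It is properly contained in the disc algebra, which is properly contained in $QA$.

**Theorem B.** *Let $n\ge1$, $0<p<\infty$ and $F\in H^p$. There are an outer $E\in QA$ and $G\in U$ such that*
$$
E\,F^{(n)}=G^{(n)} .
$$
*Moreover, $|E|\le1$, $E(0)\ge e^{-\varepsilon}$, $\|\arg E\|_\infty\le\frac{\pi}{2p}+\varepsilon$, and $1/E\in H^s$ for all $s<p$. If $F\in H^p$ for every $p<\infty$, one can take $\arg E\in C(\overline{\mathbb D})$ with $\|\arg E\|_\infty\le\varepsilon$.*

**Corollary C.** *Let $n\ge1$, and let $F$ be in the Nevanlinna class with $F^{(n)}\not\equiv0$. There is $G\in U$ such that $G^{(n)}$ and $F^{(n)}$ have the same zeros, with the same multiplicities.*

To our knowledge, this is new even with the disc algebra in place of $U$, and for $n\ge2$ even with $H^\infty$. Proposition 8 shows that one can require neither absolute convergence of the Taylor series of $G$ nor any fixed modulus of continuity.

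### Sources of the methods

Lemma 2 adapts the ordering argument in Jones's solution of the $\bar\partial$-equation [J]. The use of Jensen's inequality in Proposition 4 comes from [AB] and [CV]. Lemma 6 combines Vinogradov's estimate [V] with duality and an analytic cut-off, in the spirit of the correction theorems of Khrushchev and Kislyakov (see [Ki]). A fixed point theorem then lets us apply Lemma 6 to infinitely many functions at once.

## 2. Preliminaries

We use standard facts on Hardy spaces, Carleson measures and BMO from [G]. In particular, an analytic function $f$ is in $BMOA$ (respectively $VMOA$) if and only if $|f'|^2(1-|z|^2)\,dA$ is Carleson (respectively vanishing Carleson). We also use the following two facts.

**(F1)** Let $E$ be analytic and zero-free, with $E(0)>0$ and $\|\arg E\|_\infty\le\theta<\infty$. Then $\log E\in BMOA$, so $E$ is outer. Also $1/E\in H^s$ for $s<\pi/(2\theta)$, since functions with positive real part lie in $H^t$ for all $t<1$. If $\arg E\in C(\overline{\mathbb D})$, then $\log E\in VMOA$.

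**(F2)** If $E$ is outer and $\log|E|\in BMO$, then $1/E\in H^s$ for some $s>0$. If $\log|E|\in VMO$, this holds for all $s<\infty$. Both statements follow from the John–Nirenberg inequality.

Write $P[f]$ for the Poisson integral of $f$, and $u^*(\xi)=\sup_{\Gamma(\xi)}|u|$. If $\xi\in I_z$, then $|\xi-z|\le(1+\pi)(1-|z|)$. So $\Gamma(\xi)$ lies in a Stolz region, and with $c_0=(1+\pi)^{-2}$,
$$
P_z\ge c_0\frac{\mathbf 1_{I_z}}{|I_z|},\qquad \mathcal B\nu\ge c_0\,\mathcal A\nu. \tag{1}
$$
Let $3I$ be the arc concentric with $I$ of length $\min(3|I|,1)$. If $z\in Q(I)$, then $I_z\subset3I$. Hence, by Fubini's theorem, for $f\ge0$,
$$
\int_{Q(I)}\Big(\frac1{|I_z|}\int_{I_z}f\,dm\Big)d\nu(z)\le\int_{3I}f\,\mathcal A\nu\,dm. \tag{2}
$$

**Lemma 1.** *Let $\nu$ be a measure.*

*(i) If $p(\nu)=\infty$, then $\mathcal B\nu\in L^s$ for all $s<\infty$.*

*(ii) If $\nu$ is Carleson, then $p(\nu)=\infty$.*

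*(iii) If $\mathcal B\nu\in C(\mathbb T)$, then every measure $\nu'\le\nu$ has continuous balayage and is vanishing Carleson.*

*Proof.* Let $1<s<\infty$, and let $f\ge0$ have norm one in $L^{s'}$, where $s'$ is the conjugate exponent. Then
$$
\int f\,\mathcal B\nu\,dm=\int P[f]\,d\nu\le\int P[f]^*\,\mathcal A\nu\,dm\le C_s\|\mathcal A\nu\|_s .
$$
This proves (i). If $\nu$ is Carleson, then
$$
\int P[f]\,d\nu\le\nu(\mathbb D)^{1/s}\|P[f]\|_{L^{s'}(\nu)}\le C
$$
by Carleson's embedding theorem. So $\mathcal B\nu\in L^s$, and (ii) follows from (1).

For (iii), the continuous functions $\mathcal B(\mathbf 1_{\{|z|<r\}}\nu)$ increase to $\mathcal B\nu$ as $r\to1$. By Dini's theorem, $\mathcal B(\mathbf 1_{\{|z|\ge r\}}\nu)\to0$ uniformly. The same then holds for $\nu'$, so $\mathcal B\nu'$ is continuous. By (1) and (2), every measure $\sigma$ satisfies $\|\sigma\|_C\le3c_0^{-1}\|\mathcal B\sigma\|_\infty$. Apply this to $\sigma=\mathbf 1_{\{|z|\ge r\}}\nu'$. ∎

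All our multipliers are built from one formula. Let $u\ge0$ be harmonic, let $\tilde u$ be its conjugate with $\tilde u(0)=0$, and let $\alpha>0$. Then
$$
E=(1+u+i\tilde u)^{-\alpha}\quad\text{satisfies}\quad |E|\le(1+u)^{-\alpha},\quad|\arg E|\le\frac{\pi\alpha}2,\quad E(0)\ge e^{-\alpha u(0)}. \tag{3}
$$

Let $\mathcal K(\varepsilon)$ be the set of analytic functions $E$ on $\mathbb D$ such that
$$
E(\mathbb D)\subset\{\rho e^{i\theta}:0\le\rho\le1,\ |\theta|\le\varepsilon\},\qquad E(0)\in[e^{-\varepsilon},1].
$$
This set is convex. It is compact in $\mathrm{Hol}(\mathbb D)$, the space of analytic functions with locally uniform convergence. The function in (3) belongs to $\mathcal K(\varepsilon)$ if $\alpha=2\varepsilon/\pi$ and $u(0)\le1$.

Members of $\mathcal K(\varepsilon)$ are zero-free by the open mapping theorem. Since $-\log E$ has nonnegative real part, the Herglotz representation gives
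$$
|\log E(z)|\le\varepsilon\,\frac{1+|z|}{1-|z|},\qquad E\in\mathcal K(\varepsilon). \tag{4}
$$

Let $\mathcal K_c(\varepsilon)$ consist of those $E\in\mathcal K(\varepsilon)$ with $\arg E\in C(\overline{\mathbb D})$. Such functions are outer and lie in $QA$, by (F1) and the bound $|E'|\le|(\log E)'|$. Put $\varepsilon_k=2^{-k}\varepsilon$. Then
$$
E_k\in\mathcal K_c(\varepsilon_k)\ \text{ for all }k\ge1\quad\Longrightarrow\quad\prod_{k\ge1}E_k\in\mathcal K_c(\varepsilon). \tag{5}
$$
Indeed, $\sum\log E_k$ converges locally uniformly by (4), and $\sum\arg E_k$ converges uniformly.

## 3. Proof of Theorem A

**Lemma 2.** *Let $\nu$ be a measure with compact support in $\mathbb D$, let $v=P[\mathcal B\nu]$, and let $\eta>0$. Then*
$$
\mathcal B\big(\min(1,\eta^2/v^2)\,\nu\big)\le8\eta\quad\text{everywhere on }\mathbb T.
$$

*Proof.* Since $P_w(\xi)=\operatorname{Re}\frac{1+\xi\bar w}{1-\xi\bar w}$, we have
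$$
v(z)=\int\frac{1-|z|^2|w|^2}{|1-z\bar w|^2}\,d\nu(w).
$$
Fix $\xi\in\mathbb T$. Put $d\sigma(w)=P_w(\xi)\,d\nu(w)$ and $Z_z=\{w\in\mathbb D:|w-\xi|\ge|z-\xi|\}$. For $w\in Z_z$,
$$
|1-z\bar w|=|\bar\xi(\xi-z)+z(\bar\xi-\bar w)|\le2|\xi-w| .
$$
Therefore $v(z)\ge\sigma(Z_z)/4$.

The sets $Z_z$ are nested, and $z\in Z_z$. So $\{v\le t\}$ is contained in an increasing countable union of sets $Z_z$ with $v(z)\le t$. It follows that $\sigma\{v\le t\}\le4t$ for all $t>0$. Hence
$$
\int\min(1,\eta^2/v^2)\,d\sigma=\int_0^1\sigma\{v<\eta s^{-1/2}\}\,ds\le8\eta. \qquad∎
$$

**Proposition 3.** *If $p(\nu)=\infty$, there is $E\in\mathcal K_c(\varepsilon)$ such that $\mathcal B(|E|\nu)\in C(\mathbb T)$.*

*Proof.* Put $s_k=\pi/\varepsilon_k>1$ and $\eta_k=2^{-k}$. By Lemma 1(i) and dominated convergence, there are radii $r_k\uparrow1$ with
$$
\|\mathcal B(\mathbf 1_{\{|z|\ge r_k\}}\nu)\|_{s_k}\le\eta_k .
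$$
Let $\nu_0$ be the restriction of $\nu$ to $\{|z|<r_1\}$. For $k\ge1$, let $\nu_k$ be its restriction to $\{r_k\le|z|<r_{k+1}\}$, and define
$$
f_k=(\mathcal B\nu_k/\eta_k)^{s_k},\qquad u_k=P[f_k],\qquad E_k=(1+u_k+i\tilde u_k)^{-2/s_k}.
$$
We have $f_k\in C^1(\mathbb T)$, so $u_k+i\tilde u_k$ is continuous on $\overline{\mathbb D}$. Also $u_k(0)\le1$ and $2/s_k=2\varepsilon_k/\pi$. Thus $E_k\in\mathcal K_c(\varepsilon_k)$, and $E=\prod E_k$ belongs to $\mathcal K_c(\varepsilon)$ by (5).

Let $v_k=P[\mathcal B\nu_k]$. Jensen's inequality gives $u_k\ge(v_k/\eta_k)^{s_k}$, so
$$
|E|\le|E_k|\le\min(1,\eta_k^2/v_k^2).
$$
By Lemma 2, $\mathcal B(|E|\nu_k)\le8\cdot2^{-k}$ for $k\ge1$. Hence $\mathcal B(|E|\nu)=\sum_{k\ge0}\mathcal B(|E|\nu_k)$ is a uniformly convergent series of continuous functions. ∎

**Proposition 4.** *Let $0<p<\infty$ and $\mathcal A\mu\in L^p$. There is an outer function $E$ with $E^{1/2}\in QA$ and $\mathcal B(|E|\mu)\in C(\mathbb T)$ such that*
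$$
|E|\le1,\qquad E(0)\ge e^{-\varepsilon},\qquad\|\arg E\|_\infty\le\frac\pi{2p}+\varepsilon,\qquad 1/E\in H^s\ \text{ for all }s<p .
$$

*Proof.* Put $a=1+\mathcal A\mu$, $u=\delta P[a^p]$ and $E_0=(1+u+i\tilde u)^{-1/p}$. Choose $\delta>0$ so small that $E_0(0)\ge e^{-\varepsilon/2}$. By (1), (3) and the convexity of $x\mapsto x^{-1/p}$,
$$
|E_0(z)|\le C\Big(\frac1{|I_z|}\int_{I_z}a^p\,dm\Big)^{-1/p}\le\frac C{|I_z|}\int_{I_z}\frac{dm}a .
$$
Now (2) gives $\int_{Q(I)}|E_0|\,d\mu\le3C|I|$. Also $L_0=\log E_0\in BMOA$ by (F1). Thus
$$
\nu=|E_0|\mu+|L_0'|^2(1-|z|^2)\,dA
$$
is Carleson. By Lemma 1(ii) and Proposition 3, there is $E_1\in\mathcal K_c(\varepsilon/2)$ such that $|E_1|\nu$ has continuous balayage.

Let $E=E_0E_1$. Since $|E|\mu\le|E_1|\nu$, Lemma 1(iii) gives $\mathcal B(|E|\mu)\in C(\mathbb T)$. With $L_1=\log E_1\in VMOA$,
$$
|(E^{1/2})'|^2=\tfrac14|E|\,|L_0'+L_1'|^2\le|E_1||L_0'|^2+|L_1'|^2 .
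$$
Multiplied by $(1-|z|^2)\,dA$, both terms on the right are vanishing Carleson measures, the first by Lemma 1(iii). So $E^{1/2}\in QA$.

The bounds on $|E|$, $E(0)$ and $\arg E$ follow from (3). Finally, $1/E_0\in H^s$ for $s<p$ by (F1), and $1/E_1\in H^s$ for all $s<\infty$ by (F2). Hölder's inequality gives $1/E\in H^s$ for $s<p$. ∎

*Proof of Theorem A.* Part (a) is Proposition 3. For (b), choose $0<p<p(\mu)$ with $\frac\pi{2p}\le\frac{\pi}{2p(\mu)}+\frac\varepsilon2$, and apply Proposition 4 with $\varepsilon/2$. In both parts, the assertion about $\log|E|$ follows from (F1).

For (c), let $\nu=|E|\mu$ be Carleson, and suppose $1/E\in H^s$. Then
$$
\mathcal A\mu\le(1/E)^*\,\mathcal A\nu .
$$
The first factor is in $L^s$ by the nontangential maximal theorem. The second is in every $L^r$, $r<\infty$, by Lemma 1(ii). Hölder's inequality gives $p(\mu)\ge s$. All three assertions now follow from (F1) and (F2). ∎

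## 4. Proof of Theorem B

We need the following theorem of Vinogradov [V]. The appendix derives it from the Carleson–Hunt theorem.

**Lemma 5** (Vinogradov). *Let $0<t<1$. If $\Lambda\in U^*$ and $\|\Lambda\|\le1$, then $\sum_{j\ge0}\Lambda(z^j)z^j$ belongs to $H^t$, with quasi-norm bounded by a constant depending only on $t$.*

Fix $n\ge1$; constants may depend on $n$. For an analytic function $q=\sum\hat q(j)z^j$, define
$$
Jq=\sum_{j\ge0}\frac{j!}{(j+n)!}\,\hat q(j)z^{j+n},\qquad d\mu_q=|q|^2(1-|z|^2)^{2n-1}dA,\qquad\|q\|_*=\|\mu_q\|_C^{1/2}.
$$
Thus $(Jq)^{(n)}=q$. The quantity $\|\cdot\|_*$ is a supremum of weighted $L^2$ norms, and $\|bq\|_*\le\|b\|_\infty\|q\|_*$.

For $b\in H^\infty$ and $N\ge1$, the Cauchy–Schwarz inequality gives
$$
\|Jb\|_U\le\sum_{j\ge0}\frac{|\hat b(j)|}{j+1}\le\sum_{j<N}|\hat b(j)|+N^{-1/2}\|b\|_\infty .
$$
In particular $Jb\in U$, and
$$
\sup_i\|b_i\|_\infty<\infty,\quad b_i\to0\text{ locally uniformly}\quad\Longrightarrow\quad\|Jb_i\|_U\to0. \tag{6}
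$$

**Lemma 6.** *There is a constant $C(\varepsilon)$ such that for every $q\in H^\infty$, some $E\in\mathcal K(\varepsilon)$ satisfies*
$$
\|J(Eq)\|_U\le C(\varepsilon)\|q\|_* .
$$

*Proof.* The set $\{J(Eq):E\in\mathcal K(\varepsilon)\}$ is convex, and it is compact in $U$ by (6). If it misses the closed ball of radius $R$ about $0$, the Hahn–Banach theorem gives $\Lambda\in U^*$ of norm one with $\operatorname{Re}\Lambda>R$ on the set. It therefore suffices to find, for each $\Lambda$ of norm one, some $E\in\mathcal K(\varepsilon)$ with
$$
|\Lambda(J(Eq))|\le C(\varepsilon)\|q\|_*. \tag{7}
$$
Below, $C$ denotes constants depending only on $\varepsilon$ and $n$.

*Step 1: an integral bound for $\Lambda$.* Put $\alpha=2\varepsilon/\pi$ and $t=1/(1+\alpha)<1$. Define
$$
\varphi(z)=\sum_{j\ge0}\overline{\Lambda(z^{j+n})}\,z^j,\qquad\psi=z\varphi'+(n+1)\varphi,\qquad w=(1+|\varphi|^2)^{1/2}.
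$$
Multiplication by $z^n$ is an isometry of $U$, and conjugating Taylor coefficients preserves the $H^t$ quasi-norm. So Lemma 5 gives $1+\|\varphi\|_{H^t}^t\le M$, where $M$ depends only on $\varepsilon$.

We have
$$
\hat\psi(j)=(j+n+1)\overline{\Lambda(z^{j+n})},\qquad \int_{\mathbb D}|z|^{2j}(1-|z|^2)^n\,dA=\frac{j!\,n!}{(j+n+1)!}.
$$
For $b\in H^\infty$, the Taylor series of $Jb$ converges absolutely, so termwise integration gives
$$
\Lambda(Jb)=\frac1{n!}\lim_{r\to1}\int_{|z|<r}b\,\bar\psi\,(1-|z|^2)^n\,dA .
$$
Consequently,
$$
|\Lambda(Jb)|\le\int_{\mathbb D}|b|\,|\psi|\,(1-|z|^2)^n\,dA. \tag{8}
$$

*Step 2: two estimates for $w$.* Direct computation gives
$$
\Delta w^t=2t\,w^{t-4}\big(1+\tfrac t2|\varphi|^2\big)|\varphi'|^2\ge t^2w^{t-2}|\varphi'|^2 .
$$
Thus $w^t$ is subharmonic. Since $w^t\le1+|\varphi|^t$, its means over the circles $|z|=r$ are at most $M$. Green's formula and the inequality $1-|z|^2\le2\log(1/|z|)$ now yield
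$$
\int_{\mathbb D}w^{t-2}|\varphi'|^2(1-|z|^2)\,dA\le4M/t^2 .
$$
Since also $w^{t-2}|\varphi|^2\le w^t$, we obtain
$$
\int_{\mathbb D}w^{t-2}|\psi|^2(1-|z|^2)\,dA\le C. \tag{9}
$$
Carleson's embedding theorem for $H^t$ gives
$$
\int w^t\,d\mu_q\le\int(1+|\varphi|^t)\,d\mu_q\le C\|q\|_*^2. \tag{10}
$$

*Step 3: the multiplier.* Let $u$ be the least harmonic majorant of $w^t/M$. Then $u(0)\le1$, so $E=(1+u+i\tilde u)^{-\alpha}$ belongs to $\mathcal K(\varepsilon)$. Since $t\alpha=1-t$,
$$
|E|\le M^\alpha w^{t-1}=M^\alpha\,w^{t/2}\,w^{(t-2)/2}.
$$
By (8) and the Cauchy–Schwarz inequality,
$$
|\Lambda(J(Eq))|\le M^\alpha\Big(\int w^t\,d\mu_q\Big)^{1/2}\Big(\int w^{t-2}|\psi|^2(1-|z|^2)\,dA\Big)^{1/2}.
$$
Now (9) and (10) give (7). ∎

We will split $q$ into small bounded pieces and apply Lemma 6 to each. The difficulty is that the multiplier for one piece may destroy the estimate for another. We therefore choose all the multipliers simultaneously, using the Kakutani–Fan–Glicksberg theorem [F], [Gl]:

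*Let $X$ be a nonempty compact convex subset of a Hausdorff locally convex space. Let $\Phi$ assign to each $x\in X$ a nonempty convex subset of $X$, and suppose that $\Phi$ has closed graph. Then $x\in\Phi(x)$ for some $x\in X$.*

**Proposition 7.** *If $q$ is analytic and $\mu_q$ is vanishing Carleson, there is $E\in\mathcal K_c(\varepsilon)$ with $J(Eq)\in U$.*

*Proof. Step 1: splitting $q$.* For $\zeta\in\mathbb T$ and $r<1$,
$$
\|q-q(\zeta\,\cdot)\|_*\le2\|\mathbf 1_{\{|z|\ge r\}}\mu_q\|_C^{1/2}+C\sup_{|z|\le r}|q(z)-q(\zeta z)| .
$$
So the left side is bounded and tends to $0$ as $\zeta\to1$. Since $q(\rho z)=\int q(\zeta z)P_\rho(\zeta)\,dm(\zeta)$, Minkowski's inequality gives $\|q-q(\rho\,\cdot)\|_*\to0$ as $\rho\uparrow1$.

Put $q_0=q(\rho_1\,\cdot)$ and $q_k=q(\rho_{k+1}\,\cdot)-q(\rho_k\,\cdot)$, where $\rho_k\uparrow1$ so quickly that
$$
C(\varepsilon_k)\|q_k\|_*\le2^{-k}\qquad(k\ge1). \tag{11}
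$$
Then $q_k\in H^\infty$, and $q=\sum_{k\ge0}q_k$ locally uniformly.

By (6), for each $k\ge1$ there is $r_k<1$ such that
$$
\big\|J\big((D(r_k\,\cdot)-D)\,b\,q_k\big)\big\|_U\le2^{-k} \tag{12}
$$
for all $D,b$ in the unit ball of $H^\infty$. Here we use that $D(r\,\cdot)-D\to0$ locally uniformly as $r\to1$, uniformly over that ball.

*Step 2: the fixed point.* Let
$$
X_k=\{D(r_k\,\cdot):D\in\mathcal K(\varepsilon_k)\}\subset\mathcal K_c(\varepsilon_k),\qquad X=\prod_{k\ge1}X_k .
$$
Then $X$ is a nonempty compact convex subset of the Fréchet space $\mathrm{Hol}(\mathbb D)^{\mathbb N}$.

For $\mathbf E=(E_j)\in X$, put $B_k(\mathbf E)=\prod_{j\ne k}E_j$. This function is bounded by $1$. By (4), the product converges locally uniformly in $z$ and uniformly in $\mathbf E$. So $B_k:X\to\mathrm{Hol}(\mathbb D)$ is continuous. Define
$$
\Phi(\mathbf E)=\big\{\mathbf D\in X:\ \|J(D_k\,B_k(\mathbf E)\,q_k)\|_U\le2^{1-k}\text{ for all }k\ge1\big\}.
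$$
Each $\Phi(\mathbf E)$ is convex. The graph of $\Phi$ is closed, by (6) and the continuity of the maps $B_k$.

To see that $\Phi(\mathbf E)$ is nonempty, fix $k$ and apply Lemma 6 to $B_k(\mathbf E)q_k$. By (11), some $D\in\mathcal K(\varepsilon_k)$ satisfies $\|J(D\,B_k(\mathbf E)q_k)\|_U\le2^{-k}$. By (12), $D_k=D(r_k\,\cdot)$ satisfies the $k$th condition in the definition of $\Phi(\mathbf E)$.

Hence there is $\mathbf E\in X$ with $\mathbf E\in\Phi(\mathbf E)$. Put $E=\prod_kE_k$, which lies in $\mathcal K_c(\varepsilon)$ by (5). Since $E=E_kB_k(\mathbf E)$ for every $k$,
$$
\|J(Eq_k)\|_U\le2^{1-k}\qquad(k\ge1).
$$
Also $J(Eq_0)\in U$. So $\sum_{k\ge0}J(Eq_k)$ converges in $U$, and comparison of Taylor coefficients shows that its sum is $J(Eq)$. ∎

*Proof of Theorem B.* Let $q=F^{(n)}$. By the area theorem for $H^p$ (see [FS]), the function
$$
\xi\mapsto\Big(\int_{|z-\xi|<\beta(1-|z|)}|F'|^2\,dA\Big)^{1/2}
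$$
is in $L^p$ for every $\beta>1$. Cauchy's estimate gives
$$
|F^{(n)}(z)|^2(1-|z|)^{2n-2}\le\frac{C}{(1-|z|)^2}\int_{|\zeta-z|<(1-|z|)/2}|F'(\zeta)|^2\,dA(\zeta).
$$
Integrating over $\Gamma(\xi)$ and using Fubini's theorem, we get $\mathcal A\mu_q\in L^{p/2}$.

Let $W$ be the outer function given by Proposition 4 for $\mu_q$ and the exponent $p/2$. By Lemma 1(iii), the measure $\mu_{W^{1/2}q}=|W|\mu_q$ is vanishing Carleson. Proposition 7 gives $V\in\mathcal K_c(\varepsilon/2)$ such that
$$
G=J(VW^{1/2}q)\in U .
$$
Put $E=VW^{1/2}$. Then $E$ is outer, $E\in QA$, and $G^{(n)}=EF^{(n)}$. Moreover $|E|\le1$, $E(0)\ge e^{-\varepsilon}$, and
$$
|\arg E|\le\frac\varepsilon2+\frac12\Big(\frac\pi p+\varepsilon\Big)=\frac{\pi}{2p}+\varepsilon .
$$
We have $W^{-1/2}\in H^s$ for $s<p$, and $1/V\in H^s$ for all $s<\infty$. Hence $1/E\in H^s$ for $s<p$.

If $F\in H^p$ for every $p<\infty$, then $p(\mu_q)=\infty$. Taking $W$ from Proposition 3 instead gives $E\in\mathcal K_c(\varepsilon)$. ∎

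## 5. Zero sets

*Proof of Corollary C.* By [D, Theorem 1.1], $F^{(n)}=g\,h^{(n)}$, where $g$ is analytic and zero-free and $h\in BMOA\subset H^2$. Theorem B applied to $h$ gives $G\in U$ with $G^{(n)}=(E/g)F^{(n)}$. The factor $E/g$ is analytic and zero-free. ∎

The next result limits any further gain in regularity.

**Proposition 8.** *Let $n\ge1$, and let $\omega$ be a positive increasing function with $\omega(0+)=0$. There is $F\in H^2$, with $F^{(n)}\not\equiv0$, that has the following property. If $G$ is analytic and $G^{(n)}$ has the same zeros as $F^{(n)}$, with multiplicities, then $\sum|\hat G(j)|=\infty$, and $G$ satisfies no estimate $|G(z)-G(z')|\le C\omega(|z-z'|)$ on $\mathbb D$.*

*Proof.* Let $F=\sum_{k\ge1}k^{-1}z^{N_k}$ and $r_k=e^{-1/N_k}$, where $N_1\ge2n$, $N_{k+1}\ge2N_k$ and $\omega(1/N_k)\le k^{-2}$. On $|z|=r_k$, the $k$th term of $F^{(n)}$ has modulus at least $m_k=(N_k/2)^n/(ek)$. Choose the $N_k$ inductively so large that also
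$$
\sum_{j<k}N_j^n\le m_k/4,\qquad N_k^n\,r_j^{N_k-n}\le2^{-k}m_j/4\quad(j<k).
$$
Then $|F^{(n)}|\ge m_k/2$ on $|z|=r_k$. The maximum principle for $G^{(n)}/F^{(n)}$ gives $c>0$ such that
$$
\gamma_k:=N_k^{-n}\max_{|z|=r_k}|G^{(n)}(z)|\ge c/k\qquad(k\ge1).
$$
So $\sum\gamma_k=\infty$. On the other hand, by lacunarity,
$$
\sum_k\gamma_k\le e^n\sum_j|\hat G(j)|\sum_k(j/N_k)^ne^{-j/N_k}\le C\sum_j|\hat G(j)| .
$$
This proves the first assertion. If $|G(z)-G(z')|\le C\omega(|z-z'|)$, Cauchy's estimate on discs of radius $(1-r_k)/2$ would give $\gamma_k\le C'\omega(1/N_k)\le C'k^{-2}$, a contradiction. ∎

## Appendix. Proof of Lemma 5

By the bipolar theorem, the unit ball of $U^*$ is the weak-$*$ closure of the finite sums
$$
\Lambda G=\sum_jc_j\,(S_{N_j}G)(\bar\zeta_j),\qquad\zeta_j\in\mathbb T,\quad c_j\ne0,\quad\sum|c_j|\le1 .
$$
On that ball, weak-$*$ convergence implies locally uniform convergence of the associated power series. So it suffices to treat these sums. For them, the power series is the polynomial
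$$
\sum_jc_j\,\frac{1-(\bar\zeta_jz)^{N_j+1}}{1-\bar\zeta_jz}.
$$
On $\mathbb T$, this is a difference of two functions of the form
$$
T(\xi)=\sum_j\frac{c_j\,\xi^{M_j}}{1-\bar\zeta_j\xi},\qquad M_j\ge0,\quad\sum|c_j|\le1 .
$$
It is enough to prove $m\{|T|>\lambda\}\le C/\lambda$ for $\lambda>1$, with $C$ absolute.

Let $\sigma=\sum|c_j|\delta_{\zeta_j}$, and let $I$ range over the maximal half-open dyadic arcs with $\sigma(I)>\lambda|I|$. These arcs cover the points $\zeta_j$. They satisfy $\sum|I|\le1/\lambda$ and $\sigma(I)\le2\lambda|I|$. Hence there are disjoint sets $Y_j$, each contained in the arc $I$ that contains $\zeta_j$, with $m(Y_j)=|c_j|/(2\lambda)$. Put
$$
g_j=\frac{c_j\mathbf 1_{Y_j}}{m(Y_j)},\qquad T_1=\sum_j\xi^{M_j}P_+g_j,\qquad\Omega=\bigcup3I,
$$
where $P_+$ is the Riesz projection.

For $\zeta,\zeta'\in I$,
$$
\int_{\mathbb T\setminus3I}\Big|\frac1{1-\bar\zeta\xi}-\frac1{1-\bar\zeta'\xi}\Big|\,dm(\xi)\le C .
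$$
Therefore $\int_{\mathbb T\setminus\Omega}|T-T_1|\,dm\le C$.

The Carleson–Hunt theorem [H] gives $\|\sup_{M\ge0}|P_+(\bar\xi^Mf)|\|_2\le C\|f\|_2$. Since $\|\sum_j|g_j|\|_2^2\le2\lambda$, it follows that
$$
|\langle T_1,f\rangle|=\Big|\sum_j\langle g_j,P_+(\bar\xi^{M_j}f)\rangle\Big|\le C\lambda^{1/2}\|f\|_2 .
$$
Thus $\|T_1\|_2^2\le C\lambda$. Since $m(\Omega)\le3/\lambda$, Chebyshev's inequality gives $m\{|T|>\lambda\}\le C/\lambda$. ∎
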